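# The Wronskian of a linear family of mappings: integrable distortion and sharp lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wronskian of a planar linear family of quasiconformal mappings is known to be nonzero almost everywhere. We prove this when the distortion is only integrable, and show that weak‑L¹ does not suffice. The proof works for non-injective mappings and in every dimension. For bounded distortion we obtain explicit lower bounds for the Wronskian. They are optimal for the reduced Beltrami equation, and for K-quasiconformal families whose members have mutual distortion at most κ < 4.

## 1. Introduction

Consider the Beltrami equation and its reduced form,

$$f_{\bar z}=\mu f_z+\nu\overline{f_z},\qquad\qquad f_{\bar z}=\lambda\operatorname{Im}f_z .\tag{1}$$

The *Wronskian* of two mappings is $\mathcal J(\Phi,\Psi)=\operatorname{Im}(\Phi_z\overline{\Psi_z})$. In particular $|\mathcal J(z,f)|=|\operatorname{Im}f_z|$. The mappings Φ, Ψ *generate a linear family of K-quasiconformal mappings* if $a\Phi+b\Psi$ is K-quasiconformal for all real $(a,b)\ne(0,0)$.

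### Previous results

The following results all assume uniform ellipticity.

* The Wronskian of such a family is nonzero a.e. This is the main theorem of Astala and Jääskeläinen [AJ], who simplified the work of Alessandrini and Nesi [AN]. A case of small distortion was treated earlier in [GIKMS].
* Jääskeläinen [J] removed the injectivity assumption.
* Some unspecified negative power is locally integrable. See the $A_\infty$ estimate in [AN] and, without injectivity, De Philippis, Guerra and Tione [DGT].
* Lu, Yan, Yu and Zhou [LYYZ] found the optimal negative power for smooth positive solutions of $(ga)_{xx}+a_{yy}=0$. This corresponds to the reduced equation with purely imaginary λ. A related sharp exponent for supersolutions is due to Nascimento and Teixeira [NT].

### Nonvanishing under the optimal hypothesis

We write $J_f=\det Df$, and $|A|$ for the operator norm.

**Theorem 1.** *Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a domain. Let $\mathcal F\subset W^{1,1}_{\rm loc}(\Omega,\mathbb R^n)$ be a finite-dimensional real vector space, with $\dim\mathcal F\le2$ if $n=2$. Assume:*

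1. *There is a function $K\ge1$ with $K^{1/(n-1)}\in L^1_{\rm loc}(\Omega)$ such that each $f\in\mathcal F$ satisfies $|Df|^n\le K|J_f|$ a.e.*
2. *Every point has a neighbourhood U and an integer N such that each nonzero $f\in\mathcal F$ is at most N-to-one on U, after removal of a null set.*

*Then, for almost every x, the matrix $Df(x)$ is invertible for all nonzero $f\in\mathcal F$ simultaneously.*

The case $\dim\mathcal F=1$ is essentially the theorem of Koskela and Malý [KM]. When $n=\dim\mathcal F=2$, the conclusion says exactly that $\mathcal J\ne0$ a.e. for sense-preserving families.

**Corollary 2.**

*(a) Let $\Phi,\Psi\in W^{1,2}_{\rm loc}(\Omega)$ solve the first equation in (1), where $|\mu|+|\nu|<1$ a.e. and*

$$K=\frac{1+|\mu|+|\nu|}{1-|\mu|-|\nu|}\in L^1_{\rm loc}(\Omega).$$

*Then either a nontrivial real combination of Φ and Ψ is constant, or $\mathcal J(\Phi,\Psi)\neq0$ a.e. If all nontrivial combinations are injective, $W^{1,1}_{\rm loc}$ regularity suffices.*

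*(b) For $n\ge3$, a real vector space of K-quasiregular mappings $\Omega\to\mathbb R^n$ has dimension, modulo constants, at most the Radon–Hurwitz number $\rho(n)$.*

Part (a) extends [AJ, AN, J] from $K\in L^\infty$ to $K\in L^1$. The next theorem shows that this integrability is optimal, even when each individual Jacobian is positive a.e.

**Theorem 3.** *For every even n there is a two-dimensional space $\mathcal F$ with the following properties.*

* *Each nonzero member is a Lipschitz homeomorphism of $\mathbb R^n$ with $J_f>0$ a.e.*
* *The inequality $|Df|^n\le KJ_f$ holds on $\mathcal F$, with $K^{1/(n-1)}$ locally in weak‑L¹.*
* *The conclusion of Theorem 1 fails on a set of positive measure.*

*For $n=2$ the space can be taken to consist of solutions of a reduced equation.*

### Lower bounds for bounded distortion

In the next two theorems $K>1$ is a constant. The constants $c,C>0$ may depend on the mappings, the exponent and the compact set U.

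**Theorem 4.** *Let $f\in W^{1,2}_{\rm loc}(\Omega)$ solve $f_{\bar z}=\lambda\operatorname{Im}f_z$, with λ measurable and $|\lambda|\le\frac{K-1}{K+1}$. Suppose that $\operatorname{Im}f_z\ge0$ and $\operatorname{Im}f_z\not\equiv0$. Then, for compact $U\subset\Omega$,*

$$|\{z\in U:\operatorname{Im}f_z<t\}|\le Ct^{2/(K-1)}\qquad(t>0).$$

The exponent is attained by $f=iz|z|^{K-1}$. The sign condition holds for $f$ or $-f$ whenever $z$ and $f$ generate a linear family.

For a linear family of K-quasiconformal mappings, let κ be the supremum of the maximal dilatations of $f\circ g^{-1}$ over its nonzero members $f,g$. Then $1\le\kappa\le K^2$, and κ is unchanged by quasiconformal changes of the variable z.

**Theorem 5.** *Let Φ, Ψ generate a linear family of K-quasiconformal mappings in Ω. Let $\gamma=K$ if $\kappa<4$, and let γ be any number greater than $K\kappa/4$ if $\kappa\ge4$. Then, for compact $U\subset\Omega$,*

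$$\int_S|\mathcal J(\Phi,\Psi)|\ge c\,|S|^{\gamma}\qquad\text{for all measurable }S\subset U.$$

*Equivalently, $1/\mathcal J$ is locally in weak‑$L^{1/(\gamma-1)}$.*

The exponent $\gamma=K$ is attained by $\Phi=z|z|^{K-1}$, $\Psi=i\Phi$. Thus the Wronskian obeys Astala's optimal area distortion bound whenever $\kappa<4$, and in particular for every family with $K<2$. For $\kappa>4$ our exponent is explicit, but we do not claim that it is optimal. We do not know whether $\gamma=K$ always works.

Theorem 4, and Theorem 5 for $\kappa\ge4$, use the recent quasiconvexity theorem of [A+], recalled in Section 4. The other results do not depend on it.

## 2. Proof of Theorem 1 and Corollary 2

The proof is a blow-up argument. Bounded multiplicity gives compactness on the whole ball, so no doubling or reverse Hölder inequality is needed. Iterated logarithms are used for a related purpose in [KM].

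Call a space of matrices *nonsingular* if its nonzero elements are invertible. In this section B is the open unit ball.

**Lemma 6.** *Let V be a nonsingular space of $n\times n$ matrices, with $\dim V\le1$ if $n=2$. Suppose that $g_j\in W^{1,1}(B,\mathbb R^n)$ satisfy:*

* *(a) each $g_j$ is at most N-to-one off a null set;*
* *(b) $|Dg_j|^n\le K_j|J_{g_j}|$, where $K_j^{1/(n-1)}$ converges in $L^1(B)$ to a constant;*
* *(c) $\operatorname{dist}(Dg_j,V)\le\varepsilon_j|Dg_j|$, where $0\le\varepsilon_j\le1$ and $\varepsilon_j\to0$ in measure;*
* *(d) $|\{|g_j|\le1\}|\ge|B|/2$.*

*Then a subsequence converges a.e. to a map $Ax+b$ with $A\in V$.*

**Proof.** *Step 1: compactness.* Let $\chi:\mathbb R^n\to S^n$ be inverse stereographic projection, and put

$$T(y)=\big(\chi(y),\ \log\log(e+|y|^2)\big),\qquad \tau(y)=|DT(y)|.$$

Then T is a proper smooth embedding, τ is positive and continuous, and $\int_{\mathbb R^n}\tau^n<\infty$. The area formula gives $\int_B\tau(g_j)^n|J_{g_j}|\le N\int\tau^n$. By (b) and Hölder's inequality, for every bounded measurable $\phi\ge0$,

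$$\int_B\phi\,\tau(g_j)|Dg_j|\le C\Big(\int_B\phi^{\frac n{n-1}}K_j^{\frac1{n-1}}\Big)^{\frac{n-1}n}.\tag{2}$$

Hence the functions $\tau(g_j)|Dg_j|$ are bounded in $L^1$ and equi-integrable.

By (d) and Poincaré's inequality, $T\circ g_j$ is bounded in $W^{1,1}(B)$. A subsequence therefore converges a.e. and weakly in $W^{1,1}$. Since T is a proper embedding, $g_j\to g$ a.e. for some $g:B\to\mathbb R^n$, and $T\circ g\in W^{1,1}(B)$. In particular, g has an approximate differential $Dg$ a.e.

*Step 2: $Dg\in V$ a.e.* Fix M, and take $\psi\in C_c^\infty(\mathbb R^n,\mathbb R^n)$ with $\psi(y)=y$ for $|y|\le M$. Since $|D\psi|\le C_M\tau$, the gradients $D(\psi\circ g_j)$ are equi-integrable. They converge weakly in $L^1$ to $D(\psi\circ g)$.

Let $E=\{|g|<M\}$. On $E\cap\{|g_j|<M\}$ we have

$$\operatorname{dist}(D(\psi\circ g_j),V)\le C_M\,\varepsilon_j\,\tau(g_j)|Dg_j|,$$

and the measure of the rest of E tends to zero. Thus $\int_E\operatorname{dist}(D(\psi\circ g_j),V)\to0$. By weak lower semicontinuity, $Dg=D(\psi\circ g)\in V$ a.e. on E. Now let $M\to\infty$.

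It remains to prove that g is affine. This needs some care, because g is not yet known to be locally integrable.

*Step 3: the case $\dim V\le1$.* Here $V\subset\mathbb RA_0$ for an invertible matrix $A_0$. On almost every line parallel to a coordinate axis, $T\circ g$ has an absolutely continuous representative. Its values lie in the closed submanifold $T(\mathbb R^n)$. Hence $h=A_0^{-1}g$ is locally absolutely continuous on these lines, and $\partial_ih^k=a(x)\delta_{ik}$ for a scalar function a.

On any coordinate cube in B, the component $h^k$ therefore depends only on $x_k$. The identity $a(x)=(h^1)'(x_1)=(h^2)'(x_2)$ forces a to be constant. So g is affine. This completes the proof when $n=2$.

*Step 4: the case $\dim V\ge2$, $n\ge3$.* Put $u=\chi\circ g$. Passing to the limit in (2) gives $\int\phi|Du|\le C\|\phi\|_{n/(n-1)}$, so $u\in W^{1,n}(B,S^n)$. The determinant has constant sign on the connected set $V\setminus\{0\}$. For a suitable orientation of $S^n$, at almost every point either $J_u>0$ or $Du=0$.

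Goldstein, Hajłasz and Pakzad [GHP] proved that a $W^{1,n}$ map with this property, between oriented n-manifolds without boundary and with compact target, is continuous. Thus $G=u^{-1}(\chi(\mathbb R^n))$ is an open set of full measure, and $g\in W^{1,n}_{\rm loc}(G)$.

Let P be the orthogonal projection onto $V^\perp$. The constant-coefficient system $\operatorname{div}(P\,Dg)=0$ is strongly elliptic, since V contains no matrix of rank one. So g is smooth in G.

Fix $x\in G$ and let $\beta=D^2g(x)$. This is a symmetric bilinear map $\mathbb R^n\times\mathbb R^n\to\mathbb R^n$, with $\beta(v,\cdot)\in V$ for all v. If $\beta(v,\cdot)\ne0$ for all $v\ne0$, then β makes $\mathbb R^n$ a commutative, not necessarily associative, division algebra. By Hopf's theorem [H], this is impossible for $n\ge3$.

Hence $\beta(v,\cdot)=0$ for some $v\neq0$. By symmetry, every $\beta(v',\cdot)$ annihilates v, and so is zero because V is nonsingular. Thus g is affine on each component of G.

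An affine map is bounded on B, whereas $|g|\to\infty$ at each point of $B\setminus G$. So a component of G has no boundary point in B, and $G=B$. ∎

**Proof of Theorem 1.** Choose a basis $f_1,\dots,f_m$ of $\mathcal F$. Put $\mathcal F_k=\operatorname{span}(f_1,\dots,f_k)$, with $\mathcal F_0=\{0\}$, and

$$V_k(x)=\{Df(x):f\in\mathcal F_k\}.$$

Apply assumption 1 to a countable dense subset of $\mathcal F$. Off a single null set, the distortion inequality then holds for all members, so $V_m(x)$ is nonsingular. It suffices to show that each set

$$Z_k=\{x:\dim V_{k-1}(x)=k-1,\ \ V_k(x)=V_{k-1}(x)\}$$

is null.

Suppose $|Z_k|>0$. Choose a density point $x_0\in Z_k$ that is a Lebesgue point of $K^{1/(n-1)}$ and of all $Df_i$, and at which $V:=V_{k-1}(x_0)$ is nonsingular. Put

$$\varepsilon(x)=\sup\{\operatorname{dist}(A,V):A\in V_k(x),\ |A|\le1\}.$$

On $Z_k$, the space $V_k(x)$ is spanned by $Df_1(x),\dots,Df_{k-1}(x)$. These matrices are approximately continuous and linearly independent at $x_0$. Hence ε has approximate limit 0 at $x_0$.

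For a measurable map h on B, define the median

$$M(h)=\min\{t\ge0:|\{|h|\le t\}|\ge|B|/2\}.$$

Write $f^r(x)=f(x_0+rx)$, and for small r put

$$d_r=\inf\{M(f_k^r-f^r-b):f\in\mathcal F_{k-1},\ b\in\mathbb R^n\}.$$

We claim that $d_r>0$. By assumption 2, $f^r+b$ is nonzero a.e. whenever $(f,b)\in\mathcal F\times\mathbb R^n$ is nonzero. Fix a norm on this finite-dimensional space. The pairs $(f_k-f,-b)$ occurring in the definition of $d_r$ have norms bounded below. If $d_r=0$, normalize a minimizing sequence and take a convergent subsequence. Its limit is a nonzero pair whose associated map vanishes on at least half of B. This contradiction proves the claim.

Let $r_j\to0$. Choose competitors $h_j$ for $d_{r_j}$ with $M(h_j)\le2d_{r_j}$, and set $g_j=h_j/(2d_{r_j})$. Then $M(g_j)\le1$, while

$$M(g_j-f^{r_j}-b)\ge\tfrac12\qquad\text{for all }f\in\mathcal F_{k-1},\ b\in\mathbb R^n.\tag{3}$$

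Lemma 6 applies with $K_j(x)=K(x_0+r_jx)$ and $\varepsilon_j(x)=\varepsilon(x_0+r_jx)$. Along a subsequence, $g_j\to Ax+b$ a.e., where $A=Df(x_0)$ for some $f\in\mathcal F_{k-1}$.

Since $x_0$ is a Lebesgue point of $Df$, Poincaré's inequality gives constants $b_j$ such that $r_j^{-1}f^{r_j}+b_j\to Ax+b$ in $L^1(B)$. Thus $g_j-r_j^{-1}f^{r_j}-b_j\to0$ in measure. This contradicts (3). ∎

**Proof of Corollary 2.** We first show that assumption 2 holds whenever the nonzero members of $\mathcal F$ are continuous, discrete, open and sense-preserving. For such maps the degree bounds the number of preimages [R, Section I.4].

Fix $x_0$, and let $f_0$ lie on the unit sphere of $\mathcal F$. Choose a ball $D\Subset\Omega$ centred at $x_0$ with

$$\delta=\min_{\partial D}|f_0-f_0(x_0)|>0.$$

Choose a smaller concentric ball $D'$ on which $|f_0-f_0(x_0)|<\delta/3$. If $\sup_D|f-f_0|<\delta/3$ and $y\in f(D')$, then

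$$\deg(f,D,y)=\deg(f_0,D,f_0(x_0)).$$

This bounds the multiplicity on $D'$ for all f near $f_0$. Compactness of the unit sphere gives assumption 2.

(a) Every real combination of Φ and Ψ satisfies $|Df|^2\le KJ_f$. By Iwaniec and Šverák [IŠ], a planar $W^{1,2}_{\rm loc}$ map with locally integrable distortion is, on relatively compact subdomains, a holomorphic function composed with a homeomorphism. It is therefore either constant or discrete, open and sense-preserving.

If no nontrivial combination is constant, Theorem 1 now applies. If all of them are injective, it applies directly with $N=1$. At almost every point, every nontrivial combination then has positive Jacobian, so $a\Phi_z+b\Psi_z\ne0$ for all real $(a,b)\neq(0,0)$. This means $\mathcal J\ne0$.

(b) Nonconstant quasiregular maps are discrete, open and sense-preserving, by Reshetnyak's theorem [R]. So Theorem 1 applies to every finite-dimensional subspace containing no nonzero constant. For a.e. x, the map $f\mapsto Df(x)$ embeds that subspace as a nonsingular space of matrices. Such a space has dimension at most $\rho(n)$, by Adams, Lax and Phillips [ALP]. ∎

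## 3. Proof of Theorem 3

Identify $\mathbb R^n$ with $\mathbb C^{n/2}$, and let $\mathbf i$ be the matrix of multiplication by i. Put $\delta_j=2^{-j-1}$.

*The Cantor set.* The closed unit ball is the *core* of generation 0. In the interior of each core of generation $j-1$, choose finitely many disjoint closed balls of radius at most $2^{-j}$, covering at least the fraction $1-\delta_j$ of its volume. Give them signs $\epsilon_B=\pm1$ so that both signs occupy the same volume. This can be done by packing a half-ball and reflecting.

These are the balls of generation j. The core of such a ball $B=\bar B(c_B,r_B)$ is $\bar B(c_B,(1-\delta_j)r_B)$, and the rest of B is its *shell*.

Let Z be the set of points that lie in a core of every generation. It is compact and contains no segment. It has positive measure, since $\prod_j(1-\delta_j)^{n+1}>0$.

*The mapping.* Let $\eta_B$ equal 1 on the core of B, vanish outside B, and be affine in $|x-c_B|$ on the shell. Define

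$$F(x)=x+\sum_{j\ge1}2^{-j}\sum_{B\text{ of generation }j}\eta_B(x)\,(-I+\epsilon_B\delta_j\mathbf i)(x-c_B),$$

and let $\mathcal F$ be spanned by F and $x\mapsto\mathbf ix$.

On a shell of generation j, write $e=(x-c_B)/|x-c_B|$. For every real t, differentiation gives

$$2^j(DF+t\mathbf i)=\alpha I+s\mathbf i+\beta\,e\otimes e-\epsilon_B\delta_j\beta\,(\mathbf ie)\otimes e,\tag{4}$$

where $s\in\mathbb R$, $\alpha=2-\eta_B\in[1,2]$ and $0\le\beta=|x-c_B|/(\delta_jr_B)\le1/\delta_j$.

The partial sums defining F are thus uniformly Lipschitz, and their gradients converge a.e. So F is Lipschitz. Off the shells and Z, we have $DF=aI+b\mathbf i$ with $a>0$. Almost everywhere on Z,

$$DF(x)=\omega(x)\mathbf i,\qquad\omega(x)=\tfrac12\sum_{j\ge1}\epsilon_j(x)4^{-j},$$

where $\epsilon_j(x)$ is the sign of the ball of generation j containing x. Hence the conclusion of Theorem 1 fails a.e. on Z.

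*Distortion.* The matrix A in (4) satisfies $\langle Av,v\rangle\ge|v|^2/2$ and $|A-s\mathbf i|\le\Lambda:=3+2^{j+1}$. The ratio of its extreme singular values is at most $6\Lambda$ if $|s|\le2\Lambda$, and at most 3 otherwise.

We may therefore take $K^{1/(n-1)}=C2^j$ on the shells of generation j, and $K=1$ elsewhere. Those shells have total measure $O(2^{-j})$, so $K^{1/(n-1)}$ is locally in weak‑L¹.

*Injectivity.* The symmetric part of $DF$ is nonnegative, and it is locally uniformly positive off Z. Since Z contains no segment, $\langle F(x)-F(y),x-y\rangle>0$ for $x\ne y$. So each nonzero member of $\mathcal F$ is injective. It is linear outside the unit ball, and is therefore a homeomorphism of $\mathbb R^n$.

*Individual Jacobians.* The value $\omega(x)$ determines all the signs $\epsilon_j(x)$. The points of Z with prescribed first j signs form a set of measure $O(2^{-j})$. Hence every level set of ω is null. It follows that $\det(DF+t\mathbf i)>0$ a.e. for each fixed t.

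Finally, let $n=2$. Optimizing the distortion inequality in t gives $|F_{\bar z}|\le\frac{K-1}{K+1}\operatorname{Re}F_z$. So $f=iF$ solves a reduced equation, and $i\mathcal F=\operatorname{span}(z,f)$. Here $\operatorname{Im}f_z$ vanishes a.e. on Z and is positive a.e. elsewhere. ∎

## 4. The reduced equation

Writing $F=-if$ and renaming λ, the reduced equation becomes

$$F_{\bar z}=\lambda\operatorname{Re}F_z,\qquad\|\lambda\|_\infty<1.\tag{5}$$

If F is a solution, so is $F+i\omega z$ for every real ω. All $W^{1,2}_{\rm loc}$ solutions are quasiregular. Put

$$w_F=\operatorname{Re}F_z,\qquad E_F=\tfrac12(DF+DF^T),\qquad q_F(z,z')=\operatorname{Re}\frac{F(z)-F(z')}{z-z'}.$$

The eigenvalues of $E_F$ are $w_F\pm|F_{\bar z}|$. If $q_F(\cdot,z')>0$ near a point of differentiability $z'$, then $E_F(z')\ge0$.

As in [LYYZ], we compare F with a periodic solution. The argument principle lets us do this for measurable coefficients.

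**Lemma 7.**

*(a) Let H solve (5) near a closed disc $\bar D$, and let $z'\in D$. If $q_H(\cdot,z')>0$ on $\partial D$, then $q_H(\cdot,z')>0$ on $\bar D\setminus\{z'\}$.*

*(b) Let F and G solve (5) in a disc $2B$, with $q_F>0$. Then $w_F\ge c\,w_G$ a.e. in B, for some $c>0$.*

*(c) If λ is periodic with respect to a square Q, then (5) has a solution $G=z+a\bar z+\varphi$ with $|a|<1$ and φ periodic. It satisfies $q_G>0$, and $E_G>0$ a.e.*

**Proof.** (a) For real ω, the quasiregular map $H(z)-H(z')+i\omega(z-z')$ has winding number one along $\partial D$. Its only zero in D is therefore $z'$. Since ω is arbitrary, $q_H(\cdot,z')$ has no zero. It is positive by connectedness.

(b) By compactness, for small $c>0$ we have $q_{F-cG}(z,z')>0$ for all $z\in\partial(\frac32B)$ and $z'\in\bar B$. Apply (a) to $F-cG$.

(c) Given $h\in L^2(Q)$ with mean a, let φ be periodic with $\varphi_{\bar z}=h-a$, and set $Sh=\varphi_z$. Then $\|Sh\|_2\le\|h\|_2$. So $h\mapsto\lambda(1+\operatorname{Re}Sh)$ is a contraction, and its fixed point defines G.

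The mean of $J_G$ equals $1-|a|^2$. It is positive, since $J_G\ge(1-\|\lambda\|_\infty^2)|G_z|^2$ and $G_z$ has mean 1. As φ is bounded, part (a) on large discs gives $q_G>0$. Hence $w_G\geq 0$. Corollary 2(a), applied to z and $iG$, gives $w_G>0$ a.e., and then $E_G>0$ a.e. by (5). ∎

We use the following theorem of Agazzi et al. [A+, Theorem 1]. For $Az=a_+z+a_-\bar z$, put

$$L(A)=\begin{cases}\det A,&|A|\le1,\\ 2|a_+|-1,&|A|>1.\end{cases}$$

Then, for every A and every smooth periodic φ, the mean of $L(A+D\varphi)$ over the period square is at least $L(A)$.

**Lemma 8.** *Let $H=a_+z+a_-\bar z+\varphi$, where $\varphi\in W^{1,2}_{\rm loc}$ is Q-periodic and $\operatorname{Re}a_+>|a_-|$. Then*

$$\int_{Q\cap\{E_H\text{ has a negative eigenvalue}\}}\det E_H\le0.$$

**Proof.** Put $\Gamma(s,v)=(v+s)(v-s)_+$. The assertion is $\int_Q\Gamma(\operatorname{Re}H_z,|H_{\bar z}|)\ge0$. Since Γ is continuous and homogeneous of degree two, we may assume by approximation that φ is smooth.

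One has $L(A)-\det A=\Gamma(1-|a_+|,|a_-|)$ for every A. For small $\epsilon>0$, the mean differential of $z-\epsilon H$ has norm less than one. The quoted theorem and the fact that the determinant is a null Lagrangian give

$$\int_Q\Gamma\big(1-|1-\epsilon H_z|,\ \epsilon|H_{\bar z}|\big)\ge0.$$

Divide by $\epsilon^2$ and let $\epsilon\to0$. ∎

The next estimate compares solutions of two *different* equations. Its exponent depends only on their relative ellipticity. The differential inequality in the proof follows [LYYZ].

**Proposition 9.** *Let G, G′ be the solutions from Lemma 7(c) for Q-periodic coefficients λ, λ′. Let $\alpha\ge\beta>0$ be the eigenvalues of $E_{G'}^{-1}E_G$. If $\alpha\le R\beta$ a.e. for a constant $R>1$, then*

$$\int_{Q\cap\{w_G<t\,w_{G'}\}}w_{G'}^2\le Ct^{2/(R-1)}\qquad(t>0).$$

**Proof.** Let $dm=\det E_{G'}\,dx\,dy$, a finite measure on Q. There is $t_0>0$ such that Lemma 8 applies to $G-tG'$ for $0<t\le t_0$.

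The matrix $E_G-tE_{G'}$ has a negative eigenvalue exactly when $\beta<t$. Its determinant is $(\alpha-t)(\beta-t)\det E_{G'}$. With $I(t)=\int(t-\beta)_+^2\,dm$, we obtain

$$0\le\int(\alpha-t)(t-\beta)_+\,dm\le\int(R\beta-t)(t-\beta)_+\,dm=\frac{R-1}2\,tI'(t)-R\,I(t).$$

Thus $t^{-2R/(R-1)}I(t)$ is nondecreasing on $(0,t_0]$. For $t\le t_0/2$ this gives

$$m\{\beta<t\}\le t^{-2}I(2t)\le Ct^{2/(R-1)}.$$

For larger t the bound is trivial. Finally, $w_G\ge\beta w_{G'}$ and $\det E_{G'}=(1-|\lambda'|^2)w_{G'}^2$. ∎

**Proof of Theorem 4.** Let $F=-if$, so that $w_F=\operatorname{Im}f_z$. By Corollary 2(a), $w_F>0$ a.e. Fix a disc B with $2B\Subset\Omega$. Since $E_F\ge0$, mollification gives $q_F\ge0$ in $2B$.

For $\epsilon>0$ and real ω, the map $F+(\epsilon+i\omega)z$ is therefore injective and K-quasiconformal in $2B$. Its limit $F+i\omega z$ is nonconstant, hence also injective. As ω is arbitrary, $q_F>0$ in $2B$.

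Choose a square $Q\supset2B$. Extend $\lambda|_{2B}$ by zero to Q and then periodically, and let G be given by Lemma 7(c). Apply Proposition 9 with $G'=z$ and $R=K$. It yields

$$|Q\cap\{w_G<t\}|\le Ct^{2/(K-1)}.$$

By Lemma 7(b), $w_F\ge c\,w_G$ in B. Covering U by finitely many such discs finishes the proof. ∎

## 5. Proof of Theorem 5

We use Astala's theorem [A], [AIM, Chapter 13] in its local form. If f is K-quasiconformal in a disc $2B$, then

$$|f(S)|\ge c(K)\,|f(B)|\,(|S|/|B|)^K\qquad\text{for measurable }S\subset B.\tag{6}$$

We also use an elementary equivalence. For a finite measure m, a function $v\ge0$ and $\gamma>1$,

$$m\{v<t\}\le Ct^{1/(\gamma-1)}\ \text{ for all }t\iff\int_Sv\,dm\ge c\,m(S)^\gamma\ \text{ for all }S.\tag{7}$$

For the forward implication, choose t with $Ct^{1/(\gamma-1)}=m(S)/2$. For the converse, take $S=\{v<t\}$. Both properties pass to finite unions of sets, so we may always work locally.

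### Step 1: the case 1 < K < 2

We average Astala's estimate over the family, in the spirit of [GIKMS]. Put $f_\theta=\Phi\cos\theta+\Psi\sin\theta$ and $p=2/(K-1)>2$. Fix a disc B with $2B\Subset\Omega$.

The area $|f_\theta(B)|$ is positive and continuous in θ. Since $J_{f_\theta}\le|\partial_zf_\theta|^2$, (6) and (7) give

$$|\{z\in B:|\partial_zf_\theta|\le2s\}|\le Cs^p\qquad\text{uniformly in }\theta.\tag{8}$$

Let $s_1\ge s_2$ be the singular values of the real-linear map $(a,b)\mapsto a\Phi_z+b\Psi_z$. Then $s_1s_2=|\mathcal J|>0$ a.e. Fix $t>0$, and for $s=2^{-j}t$, $j\ge0$, put

$$S_j=\{z\in B:|\mathcal J|<t^2,\ \ s/2<s_2\le s\}.$$

For $z\in S_j$ we have $s_1<2t^2/s$. If $\theta_0$ is the direction of the smaller singular value, then

$$|\partial_zf_\theta(z)|\le s_2+s_1|\theta-\theta_0|\le2s\qquad\text{for }|\theta-\theta_0|\le s^2/(2t^2).$$

Fubini's theorem and (8) yield $|S_j|\le Ct^2s^{p-2}=Ct^p2^{-j(p-2)}$. Summing over j gives

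$$|B\cap\{|\mathcal J|<t^2\}|\le Ct^p.$$

By (7), this is the theorem for $K<2$.

### Step 2: passage to the reduced equation

Now let K be arbitrary. As in [AJ], use the coordinate $\zeta=\Phi(z)$. Put $h=\Phi^{-1}$ and $F=-i\Psi\circ h$.

Every map $F+i\omega\zeta$ with ω real is κ-quasiconformal. Injectivity shows that $q_F$ has no zero. It has constant sign, because the complement of the diagonal in $\Phi(\Omega)\times\Phi(\Omega)$ is connected. Replacing Ψ by −Ψ if necessary, we may assume $q_F>0$.

Minimizing over ω in $|F_{\bar\zeta}|\le\frac{\kappa-1}{\kappa+1}|F_\zeta+i\omega|$ shows that F solves (5) with $|\lambda|\le\frac{\kappa-1}{\kappa+1}$. The chain rule gives

$$|\mathcal J(\Phi,\Psi)|=(w_F\circ\Phi)\Big(|\Phi_z|^2+\operatorname{Re}\big((\lambda\circ\Phi)\,\overline{\Phi_z\Phi_{\bar z}}\big)\Big).$$

The last factor is comparable to $J_\Phi$, with constants depending only on K. Hence $w_F>0$ a.e., and

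$$\int_{h(S)}|\mathcal J(\Phi,\Psi)|\asymp\int_Sw_F.\tag{9}$$

Fix a disc B with $2B\Subset\Phi(\Omega)$. Periodize $\lambda|_{2B}$ as in the proof of Theorem 4, and let G be the solution from Lemma 7(c). By (9) and Lemma 7(b), it remains to prove

$$\int_Sw_G\ge c\,|h(S)|^\gamma\qquad(S\subset B).\tag{10}$$

### Step 3: an auxiliary family of distortion less than 2

Choose $K_0\in(1,2)$ with $K_0\le K$, as follows. If $\kappa<4$, require $K_0\ge\sqrt\kappa$. If $\kappa\ge4$, take $K_0$ so close to 2 that $K\kappa/K_0^2\le\gamma$. Both choices are possible because $\kappa\le K^2$. With $R=\max\{1,\kappa/K_0^2\}$, we have $KR\le\gamma$ in both cases.

Let d be the hyperbolic distance in the unit disc, normalized by $d(0,\mu)=\log\frac{1+|\mu|}{1-|\mu|}$. For quasiconformal maps f, g with Beltrami coefficients $\mu_f,\mu_g$, the distortion of $f\circ g^{-1}$ at $g(\zeta)$ is $\exp d(\mu_f(\zeta),\mu_g(\zeta))$.

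At almost every $\zeta\in2B$, the maps $F+i\omega\zeta$ have Beltrami coefficients

$$\frac{\lambda\,w_F}{F_\zeta+i\omega},\qquad\omega\in\mathbb R.$$

Together with 0, these fill the circle with diameter $[0,\lambda]$. Its hyperbolic centre m is the hyperbolic midpoint of $[0,\lambda]$, and its radius is

$$r=\tfrac12d(0,\lambda)\le\tfrac12\log\kappa.$$

Since all members of the original family are K-quasiconformal, the whole circle lies within distance $\log K$ of $\mu_h$. That is,

$$d(\mu_h,m)+r\le\log K.$$

Put $r'=\min\{r,\log K_0\}$. Let $\lambda'\in[0,\lambda]$ satisfy $d(0,\lambda')=2r'$, and let $m'$ be the hyperbolic midpoint of $[0,\lambda']$. Then $d(m,m')=r-r'$, so

$$d(\mu_h,m')+r'\le\log K.$$

Move from $\mu_h$ towards $m'$ along the geodesic by the distance $\min\{\log(K/K_0),d(\mu_h,m')\}$. This defines a measurable coefficient $\mu'$ on $2B$ with

$$d(\mu_h,\mu')\le\log(K/K_0),\qquad d(\mu',m')+r'\le\log K_0.\tag{11}$$

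Let $h'$ be a quasiconformal map of $2B$ with Beltrami coefficient $\mu'$. Periodize λ′ on the same square as λ, and let G′ be the solution from Lemma 7(c).

Since $q_{G'}>0$, the nontrivial real combinations of ζ and $iG'$ are injective. Their Beltrami coefficients lie on the circle with centre $m'$ and radius $r'$. By the second inequality in (11), the maps $(h')^{-1}$ and $iG'\circ(h')^{-1}$ generate a linear family of $K_0$-quasiconformal mappings in $h'(2B)$.

Apply Step 1 and (9) to this family. Then apply (6) to $h'\circ h^{-1}$, which is $(K/K_0)$-quasiconformal by the first inequality in (11). We obtain

$$\int_Sw_{G'}\ge c\,|h'(S)|^{K_0}\ge c\,|h(S)|^K\qquad(S\subset B).\tag{12}$$

### Step 4: conclusion

If $R=1$, then $\lambda'=\lambda$ and we may take $G'=G$. So (12) gives (10). This covers $\kappa<4$.

Suppose $R>1$. The matrices $E_G$ and $E_{G'}$ have the same principal axes, in the same order, and their eigenvalue ratios are $e^{2r}$ and $e^{2r'}$. The eigenvalues of $E_{G'}^{-1}E_G$ therefore have ratio $e^{2(r-r')}\le R$. Proposition 9 and the Cauchy–Schwarz inequality give

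$$\int_{Q\cap\{w_G<t\,w_{G'}\}}w_{G'}\le Ct^{1/(R-1)}.$$

Apply (7) with the measure $w_{G'}\,dx\,dy$ and $v=w_G/w_{G'}$, and then use (12):

$$\int_Sw_G\ge c\Big(\int_Sw_{G'}\Big)^R\ge c\,|h(S)|^{KR}.$$

Since $KR\le\gamma$ and $h(B)$ is bounded, (10) follows. ∎
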